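\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eR}{\mathsf{R}}
\newcommand{\eC}{\mathsf{C}}
\newcommand{\eI}{\mathsf{I}}
\newcommand{\eX}{\mathsf{X}}
\newcommand{\Bond}{\mathrm{Bond}}
\newcommand{\FinRel}{\mathrm{FinRel}}
\newcommand{\LagRel}{\mathrm{LagRel}}
\newcommand{\PassRel}{\mathrm{PassRel}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\tp}{\mathsf{T}}

\title{Passive Bond Graphs:\\ A Complete Calculus and a Synthesis Theorem}
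\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use props to study bond graphs that contain resistors, capacitors and inductors. Black-boxing sends such a bond graph to a Lagrangian relation over $\R(s)$, and we answer two questions about this morphism of props. First, two bond graphs have the same behavior exactly when one can be turned into the other using real linear algebra and three families of laws, each involving at most two ports and six elements. This gives a presentation of the prop of passive reciprocal linear systems. Second, a passive reciprocal behavior can be realized with no transformers, using only $0$-junctions, $1$-junctions and the three kinds of elements, exactly when six explicit subspaces attached to it are defined over $\Q$. Quadratically many elements then suffice. In particular every symmetric positive-real matrix with rational coefficients has such a realization. This is a multiport version, for bond graphs, of the Bott--Duffin theorem. Both results rest on the constant-resistance networks of Zobel and Boucherot.
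\end{abstract}

\section{Introduction}

Engineers ask two things about any class of networks. Which behaviors can these networks have? When do two of them have the same behavior? These are the problems of \emph{synthesis} and \emph{equivalence}. In 1931 Brune \cite{Br} showed that one-ports made of resistors, inductors, capacitors and transformers realize exactly the positive-real functions, and in 1949 Bott and Duffin \cite{BD} removed the transformers. Multiports realize exactly the symmetric positive-real matrices \cite{OY,Be,AV}, but the classical constructions call for transformers with arbitrary real ratios. Paynter's bond graphs \cite{Pa} are a syntax for all these networks, and for their mechanical and hydraulic analogues.

Props give both problems a clean form. Baez and Fong \cite{BF} and Baez, Coya and Rebro \cite{BCR} showed that black-boxing is a functor from circuits to Lagrangian relations. Coya's thesis \cite{C} does the same for bond graphs made of $0$- and $1$-junctions. Synthesis asks for the image of black-boxing, and equivalence asks for equations that generate its kernel. In \cite{C}, however, the resistors, inductors and capacitors of a circuit are free generators, and bond graphs have no such elements at all. Here we add these elements to bond graphs and solve both problems.

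One can already prove two networks equivalent by translating them into a calculus for all linear or Lagrangian relations over $\R(s)$ \cite{BE,BSZ,BPSZ,BS,CK}. The diagrams in such a proof need not be passive networks, so it does not say which changes to a network preserve its behavior. Calculi that respect positivity are known in the absence of dynamics. Stein, Zanasi, Piedeleu and Samuelson \cite{SZPS} presented convex quadratic relations, which covers networks with one kind of element, and Booth, Carette and Comfort \cite{BCC} presented positive complex Lagrangian relations.

On the classical side, linear changes of internal variables do not reach all equivalent networks \cite{Ne}. Oono and Yasuura \cite{OY} described the equivalent networks through lossless embeddings and all-pass matrices of unbounded size and degree; see also \cite{Be}. Willems \cite{Wi} described them through storage functions; see \cite{HB} for a survey. We use these ideas, but we know of no earlier complete set of \emph{local} laws, or of an earlier characterization of the multiports that junctions alone can realize.

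\subsection{Bond graphs and their elements}
\label{sec:informal}

Each bond carries an effort and a flow. We write a bond graph by listing the efforts on its elements. For $x\in\R^d$ we write $\eR(x)$ for $d$ unit resistors with efforts $x_1,\dots,x_d$, and similarly $\eC(x)$ for capacitors and $\eI(x)$ for inductors. Juxtaposition sets bond graphs side by side. A repeated variable is a $0$-junction, a sum is a $1$-junction, and a coefficient is a transformer. Free variables are ports, $\exists x$ marks an internal effort, and $\varnothing$ is the empty bond graph. For example, $\exists x.\ \eR(x)\,\eI(w-x)$ is a resistor in series with an inductor.

We use the following laws.

\begin{itemize}
\item The \define{rotation laws}. For $\eX\in\{\eR,\eC,\eI\}$, $O\in\Orth(2)$ and $w\in\R^2$,
\[ \eX(Ow)\approx\eX(w). \]
\item The \define{loop laws}. For real $a,b,c$ and a single internal effort $x$,
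\[ \exists x.\ \eR(ax)\,\eC(bx)\,\eI(cx)\approx\varnothing , \]
and the same with any one or two of the three elements left out.
\item The \define{Zobel laws}. For $O\in\Orth(4)$ and $x,w\in\R^2$, put $(x',h)=O(x,w)$. Then
\[ \exists x.\ \eR(h)\ \eC\Big(\frac{x'+x}{\sqrt2}\Big)\ \eI\Big(\frac{x'-x}{\sqrt2}\Big)\approx\eR(w). \]
\end{itemize}

The rotation laws and the one-element loop laws appear in \cite{SZPS}. The Zobel laws are a two-port form of Zobel's constant-resistance networks \cite{Zo}.

Our first main result, Theorem \ref{thm:presentation}, says that \emph{two bond graphs have the same behavior if and only if these laws and real linear algebra turn one into the other}. There is no restriction on the number of ports, the degree, or the presence of hidden modes.

Our second, Theorem \ref{thm:synthesis}, says that \emph{a passive behavior is realized by a bond graph without transformers if and only if six subspaces are rational}. Two of the subspaces record which efforts are allowed and which draw no power. The other four record the growth of the behavior at $s=0$ and $s=\infty$. Nothing is required at any other frequency. In circuit terms, this says exactly when transformers of ratio $1:1$ suffice.

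\subsection{Plan of the paper}

In Section \ref{sec:bond} we define the prop $\Bond$ and its black-boxing functor, and check that the laws are sound. In Section \ref{sec:contractions} we encode a bond graph as a symmetric contraction. We show that the laws let us delete certain hidden modes, and that they erase every bond graph with no ports. In Section \ref{sec:presentation} we connect any two realizations of a behavior by adding and deleting hidden modes, which proves Theorem \ref{thm:presentation}. In Section \ref{sec:synthesis} we remove the transformers and prove Theorem \ref{thm:synthesis}.

\section{Passive bond graphs}
\label{sec:bond}

We assume the basic theory of props, as in \cite[Ch.~2]{C}. Throughout, $k=\R(s)$ and $z=(1-s)/(1+s)$, so that $\operatorname{Re}s>0$ means $|z|<1$. Dot products are extended bilinearly to $k$. The \define{compression} of an operator to a subspace is its restriction followed by orthogonal projection onto that subspace.

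\subsection{Bond as a prop}

For a field $K$, a morphism $m\to n$ in $\FinRel_K$ is a linear subspace of $K^m\oplus K^n$, and composition is composition of relations. Baez and Erbele \cite{BE} and Bonchi, Soboci\'nski and Zanasi \cite{BSZ} gave a presentation of this prop. It is generated by the four morphisms of the duplicative Frobenius structure, the four of the additive Frobenius structure, and a scalar for each element of $K$. Read as relations between efforts, these are the $0$-junctions, the $1$-junctions and the transformers. We call a morphism in $\FinRel_\R$ a \define{junction structure}.

\begin{definition}
The prop $\Bond$ is the coproduct of $\FinRel_\R$ and the free prop on three morphisms $\eR,\eC,\eI\maps1\to0$. Its morphisms are \define{bond graphs}.
\end{definition}

Thus two ways of writing the same junction structure are already equal in $\Bond$. The formulas of Section \ref{sec:informal} denote morphisms in this prop.

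The cup and cap built from $0$-junctions give bijections $\Bond(m,n)\cong\Bond(m+n,0)$. These respect every congruence and commute with every morphism of props. So it is enough to treat bond graphs $n\to0$, and we say that these have $n$ \define{ports}.

By moving all elements to the right we can write such a bond graph as
\[ (\eR^{\otimes r}\otimes\eC^{\otimes c}\otimes\eI^{\otimes l})\circ J,\qquad J\subseteq P\oplus H_R\oplus H_C\oplus H_I , \]
where $P=\R^n$, $H_R=\R^r$, $H_C=\R^c$ and $H_I=\R^l$. If $J$ is the image of a linear map $(\pi,\rho,\kappa,\lambda)$ defined on a finite-dimensional space $U$, we call $(U,\pi,\rho,\kappa,\lambda)$ \define{data} for the bond graph.

\subsection{Black-boxing bond graphs}

As in \cite{C}, a morphism $m\to n$ in $\LagRel_k$ is a Lagrangian relation from $(k\oplus k)^m$ to $(k\oplus k)^n$. We write $e$ for efforts and $f$ for flows. A junction structure $J\maps m\to n$ gives the Lagrangian relation
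\[ \{(e,f,e',f'):\ (e,e')\in J\otimes k,\ \ (-f,f')\in J^\perp\otimes k\}. \]
This is a morphism of props, since taking annihilators preserves composition of relations (compare \cite{CKP}). On the eight junctions it agrees with the effort--flow functor $F$ of \cite[Ch.~5]{C}.

\begin{definition}
\define{Black-boxing} is the morphism of props $\blacksquare\maps\Bond\to\LagRel_k$ given by this formula on junction structures, and sending $\eR,\eC,\eI$ to the relations $f=e$, $f=se$ and $f=e/s$.
\end{definition}

Given data for a bond graph, put
\[ Q(u,v)=\rho u\cdot\rho v+s\,\kappa u\cdot\kappa v+s^{-1}\lambda u\cdot\lambda v . \]
Unwinding the definition, its behavior is
\begin{equation}
\label{eq:behavior}
\{(e,f):\ \text{some }u\in U\otimes k\text{ has }\pi u=e\text{ and }Q(u,v)=f\cdot\pi v\text{ for all }v\in U\}.
\end{equation}

\begin{definition}
A Lagrangian relation $n\to0$ is \define{passive} if it has the form
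\[ \{(e,f):\ e-f=S(e+f)\} \]
for some $S\in k^{n\times n}$ that has no poles and has norm at most $1$ on $\operatorname{Re}s>0$. We call $S$ its \define{scattering matrix}. A relation $m\to n$ is passive if the corresponding relation $m+n\to0$ is.
\end{definition}

The relation determines $S$, and the Lagrangian condition says that $S$ is symmetric. A symmetric admittance matrix $Y$ gives a passive relation $f=Ye$ exactly when $Y$ is positive-real, and then $S=(1-Y)(1+Y)^{-1}$.

\subsection{The laws}

\begin{definition}
Let $\approx$ be the smallest equivalence relation on the hom-sets of $\Bond$ that respects composition and tensoring and contains the rotation, loop and Zobel laws.
\end{definition}

\begin{proposition}
\label{prop:sound}
If $g\approx g'$ then $\blacksquare g=\blacksquare g'$.
\end{proposition}

\begin{proof}
A rotation does not change $Q$. The loop laws hold because $\LagRel_k$ has only one morphism $0\to0$.

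For a Zobel law, orthogonality gives $|h|^2=|w|^2+|x|^2-|x'|^2$. So the quadratic form of the left side is
\[ |h|^2+\frac s2|x'+x|^2+\frac1{2s}|x'-x|^2=|w|^2+\frac{(1+s)^2}{2s}\,|x-zx'|^2 . \]
For each $w$ the equation $x=zx'$ has a solution over $k$, because its determinant as an equation in $x$ equals $1$ at $z=0$. By \eqref{eq:behavior}, the behavior then contains every pair $(w,w)$. It has dimension $2$, so it is the behavior of $\eR(w)$.
\end{proof}

\begin{lemma}
\label{lem:small}
The rotation laws hold for $\Orth(d)$ with any $d$. The Zobel laws also hold for $O\in\Orth(2)$ and $x,w\in\R$.
\end{lemma}

\begin{proof}
For $d\ge2$ the group $\Orth(d)$ is generated by copies of $\Orth(2)$ acting on pairs of coordinates. For $d=1$, first adjoin $\eX(0)\approx\varnothing$.

For the second claim, let $O$ act on $(x_1,w_1)$, let the identity act on $(x_2,w_2)$, and set $w_2=0$. The extra pieces $\eR(0)$, $\eI(0)$ and $\exists x_2.\,\eC(\sqrt2x_2)$ are erased by loop laws.
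\end{proof}

\begin{example}
\label{ex:cells}
When $O$ swaps $x$ and $w$ we get the \define{lattice cell}
\[ \exists x.\ \eR(x)\ \eC\big((w+x)/\sqrt2\big)\ \eI\big((w-x)/\sqrt2\big). \]
We shall also use the \define{Boucherot cell}
\[ \exists x,y.\ \eR(x)\,\eI(w-x)\,\eR(y)\,\eC(w-y), \]
whose admittance is $\frac1{1+s}+\frac s{1+s}=1$. Both cells behave as a unit resistor.

If we gave $\eR,\eC,\eI$ independent admittances $y_R,y_C,y_I$, the rotation and loop laws would still hold. The lattice cell would equal $\eR$ only when $y_Cy_I=y_R^2$. So the Zobel laws do not follow from the others.
\end{example}

\section{Bond graphs as contractions}
\label{sec:contractions}

We now pass to the wave variables of scattering theory \cite{Be}. In these variables a junction structure is a reflection, and its resistors can be forgotten.

\subsection{Wave models}

\begin{definition}
A \define{wave model} on $P=\R^n$ is a finite-dimensional Euclidean space $H$, an orthogonal involution $\sigma$ of $H$, and a symmetric contraction
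\[ M=\begin{pmatrix}D&B^\tp\\ B&A\end{pmatrix}\quad\text{on }P\oplus H. \]
It is \define{closed} if $n=0$. An isomorphism of wave models is an isometry between the spaces $H$ that carries $\sigma$ and $M$ to their counterparts.
\end{definition}

Given a bond graph with junction structure $J$, let $\Sigma$ be the reflection equal to $1$ on $J$ and $-1$ on $J^\perp$. Let $H=H_C\oplus H_I$ and $\sigma=1\oplus(-1)$, and let $M$ be the compression of $\Sigma$ to $P\oplus H$. This is the wave model of the bond graph.

Every wave model arises in this way, up to isomorphism. Take $H_C$ and $H_I$ to be the eigenspaces of $\sigma$, take $H_R$ to be a copy of $P\oplus H$, and put
\begin{equation}
\label{eq:dilation}
\Sigma=\begin{pmatrix}M&(1-M^2)^{1/2}\\ (1-M^2)^{1/2}&-M\end{pmatrix}.
\end{equation}

\begin{proposition}
\label{prop:scattering}
The behavior of a bond graph is passive, with scattering matrix
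\[ S_M=D+zB^\tp\sigma(1-zA\sigma)^{-1}B . \]
\end{proposition}

\begin{proof}
Let $\varepsilon=(e,e_R,e_C,e_I)$ list the efforts and let $\varphi=(-f,f_R,f_C,f_I)$. Put $a=\varepsilon-\varphi$ and $b=\varepsilon+\varphi$. The junction structure says that $\varepsilon\in J$ and $\varphi\in J^\perp$, which means $b=\Sigma a$. The resistors say $a_R=0$. The capacitors and inductors say $a_H=z\sigma b_H$. Hence
\[ (b_P,b_H)=M(a_P,z\sigma b_H),\qquad a_P=e+f,\quad b_P=e-f . \]
Solving for $b_H$ gives $b_P=S_Ma_P$. This calculation is valid over $k$, and also at each fixed $s$ with $|z|<1$. At such a point
\[ |b_P|^2+|b_H|^2\le|a_P|^2+|z|^2|b_H|^2, \]
so $S_M$ has norm at most $1$.
\end{proof}

\begin{lemma}
\label{lem:class}
Bond graphs with isomorphic wave models are related by $\approx$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small} we may change orthonormal bases in $H_R$, $H_C$ and $H_I$. So we may assume that the two wave models are equal. Put $K=P\oplus H$.

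The space $K+\Sigma K$ is $\Sigma$-invariant. Its orthogonal complement lies in $H_R$ and has an orthonormal basis of eigenvectors of $\Sigma$. These give separate pieces $\exists x.\,\eR(x)$ and $\eR(0)$, which the loop laws erase. So we may assume that $K+\Sigma K$ is the whole space, and likewise for the second reflection $\Sigma'$.

For $v,v'\in K$ we have $|v+\Sigma v'|^2=|v|^2+|v'|^2+2v\cdot Mv'$. Thus $v+\Sigma v'\mapsto v+\Sigma'v'$ is a well-defined isometry. It fixes $K$ and carries $\Sigma$ to $\Sigma'$. The two junction structures therefore differ by an isometry of the resistor spaces, and the rotation laws finish the proof.
\end{proof}

We write $[M]$ for the $\approx$-class of the bond graphs with wave model $M$. Clearly $[M\oplus M']=[M]\otimes[M']$.

\subsection{Hidden modes}

The next lemma is where the Zobel laws enter. Call a subspace $N\subseteq H$ \define{neutral} if $\sigma N\perp N$.

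\begin{lemma}
\label{lem:neutral}
Let $N\subseteq H$ be neutral, with $M\sigma N\subseteq N$. Let $M'$ be the compression of $M$ to
\[ K=P\oplus\big(H\ominus(N\oplus\sigma N)\big), \]
equipped with the restriction of $\sigma$. Then $[M']=[M]$.
\end{lemma}

\begin{proof}
We first reduce to $\dim N\le2$. If $N\ne0$, the real operator $M\sigma$ on $N$ has an invariant subspace $N_1$ of dimension $1$ or $2$. Let $M_1$ be the compression obtained from $N_1$. The space $N\ominus N_1$ is neutral and is orthogonal to $N_1$ and $\sigma N_1$. It is invariant under $M_1\sigma$, because the projection of $N$ onto the new space is $N\ominus N_1$. So induction applies, and we may assume that $d=\dim N$ is $1$ or $2$.

Neutrality says that the projections of $N$ to $H_C$ and $H_I$ are both isometries divided by $\sqrt2$. So in suitable orthonormal coordinates, $N\oplus\sigma N$ is a subspace $\R^d\oplus\R^d$ of $H_C\oplus H_I$, and $N$ consists of the vectors
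\[ \nu(x)=(x,x)/\sqrt2,\qquad\text{with}\qquad\sigma\nu(x)=(x,-x)/\sqrt2 . \]

Represent $[M]$ by the reflection $\Sigma$ of \eqref{eq:dilation}. Since $M\sigma N\subseteq N$, we have $\Sigma\sigma N\subseteq N\oplus H_R$. Choose a $d$-dimensional subspace $G\subseteq H_R$ with $\Sigma\sigma N\subseteq N\oplus G$. Using $\nu$ and an orthonormal basis of $G$, identify $N\oplus G$ with $\R^d\oplus\R^d$. The map $x\mapsto\Sigma\sigma\nu(x)$ is an isometry into this space, so there is $O\in\Orth(2d)$ with
\[ O(x,0)=\Sigma\sigma\nu(x). \]
Let $G'=O(0\oplus\R^d)$.

The space $\Lambda=\sigma N\oplus\Sigma\sigma N$ is $\Sigma$-invariant, and
\[ \Lambda^\perp=K\oplus(H_R\ominus G)\oplus G' . \]
Hence $J=J_0\oplus(J\cap\Lambda)$, where $J_0=J\cap\Lambda^\perp$. Moreover $J\cap\Lambda$ consists of the vectors $\sigma\nu(x)+O(x,0)$ for $x\in\R^d$.

Add such a vector to a vector of $J_0$ whose $G'$-component is $O(0,w)$. Write $O(x,w)=(x',h)$. The component of the sum in $\sigma N\oplus N\oplus G$ is $\sigma\nu(x)+\nu(x')+h$. So the efforts on the corresponding $d$ resistors, $d$ capacitors and $d$ inductors are
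\[ h,\qquad(x'+x)/\sqrt2,\qquad(x'-x)/\sqrt2 . \]
No other effort depends on $x$.

Thus our bond graph is the junction structure $J_0$, with the remaining elements attached as before, and with the left side of a Zobel law attached along $G'$. We replace that piece by $\eR(w)$. The result has junction structure $J_0$ and resistor space $(H_R\ominus G)\oplus G'$. Its reflection is $\Sigma|_{\Lambda^\perp}$, whose compression to $K$ is $M'$.
\end{proof}

\subsection{Closed bond graphs}

A hidden mode need not be neutral. We make it neutral by pairing it with a loop of the opposite sign, as in the usual computation of a Witt group.

\begin{lemma}
\label{lem:closed}
If $M$ is closed then $[M]=[\varnothing]$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$. The case $H=0$ is Lemma \ref{lem:class}. Otherwise put $T=M\sigma$ and $\beta(x,y)=\sigma x\cdot y$. Then $T$ is a contraction, and it is self-adjoint for $\beta$.

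Let $N$ be a minimal nonzero $T$-invariant subspace. Its dimension $d$ is $1$ or $2$. The radical of $\beta|_N$ is $T$-invariant, so $\beta|_N$ is zero or nondegenerate. If it is zero, Lemma \ref{lem:neutral} lowers $\dim H$ and we are done.

Suppose $\beta|_N$ is nondegenerate, and let $t$ be an eigenvalue of $T|_N$, so $|t|\le1$. We find a loop with wave model $(H_1,\sigma_1,M_1)$ such that
\begin{equation}
\label{eq:opposite}
(H_1,T_1,\beta_1)\cong(N,T,-\beta),
\end{equation}
where $T_1$ and $\beta_1$ are defined like $T$ and $\beta$. Note that a loop whose coefficients form a unit vector $v$ has reflection $2vv^\tp-1$.

If $d=1$, choose $\sigma_1=\pm1$ opposite to the sign of $\beta|_N$. Take a loop with a resistor and either a capacitor (if $\sigma_1=1$) or an inductor (if $\sigma_1=-1$). Choose its unit vector $(a,b)$ so that $2b^2-1=t\sigma_1$. Then $T_1=t$, and \eqref{eq:opposite} holds.

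If $d=2$, then $t$ is not real. Take a loop with all three elements and
\[ a^2=(1-|t|^2)/2,\qquad b^2=|1+t|^2/4,\qquad c^2=|1-t|^2/4 . \]
Then
\[ T_1=\begin{pmatrix}2b^2-1&-2bc\\ 2bc&1-2c^2\end{pmatrix} \]
has trace $2\operatorname{Re}t$ and determinant $|t|^2$. So each side of \eqref{eq:opposite} can be identified with $\mathbb C$, with the operator acting as multiplication by $t$. Multiplication by $i$ is a real polynomial in this operator, so it too is self-adjoint. Each form is therefore $\operatorname{Re}(\gamma xy)$ for some $\gamma\ne0$. Rescaling by $\sqrt\gamma$ makes $\gamma=1$, which proves \eqref{eq:opposite}.

By a loop law, $[M]=[M\oplus M_1]$. The graph of the isomorphism \eqref{eq:opposite} is a neutral subspace of $H\oplus H_1$, invariant under $T\oplus T_1$. Lemma \ref{lem:neutral} now gives an equivalent closed model of dimension $\dim H-d$.
\end{proof}

\section{The prop of passive behaviors}
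\label{sec:presentation}

It remains to connect any two wave models that have the same scattering matrix. This is easier if we drop the symmetry of $M$. We restore it afterwards by doubling, a familiar device in reciprocal synthesis \cite{Be,AV}.

\subsection{Systems}

A \define{system} is a contraction
\[ V=\begin{pmatrix}D&C\\ B&A\end{pmatrix}\quad\text{on }P\oplus X, \]
where $X$ is a finite-dimensional Euclidean space. Its \define{transfer function} is $S_V=D+zC(1-zA)^{-1}B$. These are the passive scattering systems of Arov \cite{Ar}. If $N\subseteq X$ satisfies $VN\subseteq N$ or $V^\tp N\subseteq N$, we call the compression of $V$ to $P\oplus(X\ominus N)$ a \define{reduction} of $V$.

The \define{double} of $V$ is the wave model with $H=X\oplus X$, $\sigma(x,y)=(y,x)$ and
\[ V^\sharp(p,x,y)=\Big(\frac{D+D^\tp}2\,p+\frac{Cy+B^\tp x}{\sqrt2},\ \ \frac{Bp}{\sqrt2}+Ay,\ \ \frac{C^\tp p}{\sqrt2}+A^\tp x\Big). \]
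This is a symmetric contraction, since it is the compression of $\left(\begin{smallmatrix}0&V\\ V^\tp&0\end{smallmatrix}\right)$ to the vectors $\big((p/\sqrt2,x),(p/\sqrt2,y)\big)$.

\begin{lemma}
\label{lem:double}
\begin{enumerate}
\item The scattering matrix of $V^\sharp$ is $(S_V+S_V^\tp)/2$.
\item If $V'$ is a reduction of $V$, then $[V'^{\,\sharp}]=[V^\sharp]$.
\item If $M$ is a wave model and $V=M(1\oplus\sigma)$, then $S_V=S_M$ and $[V^\sharp]=[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in X$ we have
\begin{equation}
\label{eq:double}
V^\sharp\sigma(x,y)=\big((Cx+B^\tp y)/\sqrt2,\ Ax,\ A^\tp y\big).
\end{equation}
Together with Proposition \ref{prop:scattering}, this gives (1).

The subspaces $N\oplus0$ and $0\oplus N$ of $H$ are neutral. By \eqref{eq:double}, the first is invariant under $V^\sharp\sigma$ when $VN\subseteq N$, and the second when $V^\tp N\subseteq N$. In either case Lemma \ref{lem:neutral} compresses $V^\sharp$ to $V'^{\,\sharp}$. This gives (2).

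For (3), write $D,B,A$ for the blocks of $M$. Then $V$ has blocks $D$, $B^\tp\sigma$, $B$, $A\sigma$, so $S_V=S_M$. Change coordinates on $H\oplus H$ to
\[ \xi=(x+\sigma y)/\sqrt2,\qquad\eta=(x-\sigma y)/\sqrt2 . \]
The double becomes
\[ (p,\xi,\eta)\mapsto(Dp+B^\tp\xi,\ Bp+A\xi,\ -A\eta), \]
and the swap becomes $(\xi,\eta)\mapsto(\sigma\xi,-\sigma\eta)$. So $V^\sharp$ is the direct sum of $M$ and a closed wave model. Lemma \ref{lem:closed} erases the latter.
\end{proof}

The next two lemmas use Willems's \emph{required supply} \cite{Wi}. A \define{history} is a finitely supported sequence $\mathbf p=(p_t)_{t\le0}$ in $P$. Starting from the state $0$, the recursion $(y_t,x_t)=V(p_t,x_{t-1})$ gives outputs $y_t$ and a final state $x(\mathbf p)$. The outputs depend only on $\mathbf p$ and the Taylor coefficients of $S_V$ at $z=0$. The same is then true of the quadratic form
\[ q(\mathbf p)=\sum_{t\le0}\big(|p_t|^2-|y_t|^2\big). \]

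\begin{lemma}
\label{lem:zigzag}
Let $V_1,V_2$ be systems with the same transfer function. Then there are systems $V_0,\widehat V_1,\widehat V_2$ such that, for $i=1,2$, both $V_i$ and $V_0$ are isomorphic to reductions of $\widehat V_i$.
\end{lemma}

\begin{proof}
The two systems give the same form $q$. Since they are contractions, $q(\mathbf p)\ge|x_i(\mathbf p)|^2$ for $i=1,2$. Let $X_0\subseteq X_1\oplus X_2$ be the space of pairs $x(\mathbf p)=(x_1(\mathbf p),x_2(\mathbf p))$, and put
\begin{equation}
\label{eq:supply}
\|x\|^2=\inf\{q(\mathbf p):\ x(\mathbf p)=x\}.
\end{equation}
This is a quotient of a positive semidefinite quadratic form, so it is again a quadratic form. It is at least $|x_1|^2$ and $|x_2|^2$, so it is positive definite. From now on we give $X_0$ this norm.

Running the two systems together defines a linear map $V_0(p,x)=(y,x^+)$ on $P\oplus X_0$, where $y$ is their common output. Appending $p$ to a history with final state $x$ gives a history with final state $x^+$, and adds $|p|^2-|y|^2$ to $q$. Taking infima shows that $V_0$ is a contraction.

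Fix $i$. The projection $\theta\maps X_0\to X_i$ is a contraction, and $V_i(p,\theta x)=(y,\theta x^+)$. Put
\[ \Theta=(1-\theta^\tp\theta)^{1/2},\qquad\Delta=(1-V_i^\tp V_i)^{1/2}. \]
The map $\iota x=(\theta x,\Theta x)$ is an isometry from $X_0$ into $X_i\oplus X_0$. That $V_0$ is a contraction therefore says
\[ |V_i(p,\theta x)|^2+\|\Theta x^+\|^2\le|p|^2+|\theta x|^2+\|\Theta x\|^2 , \]
or equivalently
\[ \|\Theta x^+\|^2\le|\Delta(p,\theta x)|^2+\|\Theta x\|^2 . \]
So the rule $\Phi(\Delta(p,\theta x),\Theta x)=\Theta x^+$ defines a contraction on a subspace of $(P\oplus X_i)\oplus X_0$. Extend $\Phi$ by zero on the orthogonal complement, and put
\[ \widehat V_i(v,\phi)=\big(V_iv,\ \Phi(\Delta v,\phi)\big),\qquad v\in P\oplus X_i,\quad\phi\in X_0 . \]
This is a contraction, because $|V_iv|^2+|\Delta v|^2=|v|^2$.

The subspace $0\oplus X_0$ is invariant under $\widehat V_i$, and the corresponding reduction is $V_i$. We also have $\widehat V_i(p,\iota x)=(y,\iota x^+)$. So the orthogonal complement of $P\oplus\iota X_0$ is invariant under $\widehat V_i^\tp$, and the corresponding reduction is isomorphic to $V_0$.
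\end{proof}

The following is a form of the classical synthesis theorem \cite{OY,AV}. We include a proof because we need the bound on the size.

\begin{lemma}
\label{lem:exist}
A passive relation on $n$ ports, whose scattering matrix has McMillan degree $\delta$, is the behavior of a bond graph with $\delta$ capacitors, $\delta$ inductors and $n+2\delta$ resistors.
\end{lemma}

\begin{proof}
Take a controllable and observable realization $S=D+zC(1-zA)^{-1}B$ on a space $X$ of dimension $\delta$. Define $x(\mathbf p)$ and $q(\mathbf p)$ by the same recursion as before. Continue a history with zero inputs. Since $\|S\|\le1$ on the unit disc, Parseval's theorem gives
\[ q(\mathbf p)\ge\sum_{j\ge0}|CA^jx(\mathbf p)|^2 . \]
So \eqref{eq:supply} defines a quadratic form on $X$, finite by controllability and positive definite by observability. As in the last proof, the realization $V$ is a contraction for this norm. Since $S$ is symmetric, $V^\sharp$ has scattering matrix $S$ by Lemma \ref{lem:double}(1). Now use \eqref{eq:dilation}.
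\end{proof}

\subsection{The presentation}

\begin{theorem}
\label{thm:presentation}
The passive relations form a sub-prop $\PassRel$ of $\LagRel_k$, and black-boxing induces an isomorphism of props
\[ \Bond/{\approx}\ \cong\ \PassRel . \]
Thus $\PassRel$ is presented by the generators and equations of $\FinRel_\R$, together with the generators $\eR,\eC,\eI$ and the rotation, loop and Zobel laws.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:scattering} and Lemma \ref{lem:exist}, the image of $\blacksquare$ consists of the passive relations. So these form a sub-prop. By Proposition \ref{prop:sound}, $\blacksquare$ factors through $\Bond/{\approx}$.

Suppose two bond graphs $n\to0$ have the same behavior. Let $M_1,M_2$ be their wave models and put $V_i=M_i(1\oplus\sigma_i)$. By Proposition \ref{prop:scattering} and Lemma \ref{lem:double}(3), these systems have the same transfer function. Lemmas \ref{lem:zigzag} and \ref{lem:double} then give
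\[ [M_1]=[V_1^\sharp]=[\widehat V_1^\sharp]=[V_0^\sharp]=[\widehat V_2^\sharp]=[V_2^\sharp]=[M_2]. \qedhere \]
\end{proof}

The theorem applies to ordinary circuits. The prop $\Circ_{RLC}$ of \cite{BCR,C} is the coproduct of the prop for special commutative Frobenius monoids and a free prop on the edges. So there is a morphism of props $\Circ_{RLC}\to\Bond$ that sends nodes to $0$-junctions, and sends an edge to an element of the same kind and value carrying the difference of its two end efforts. On generators it commutes with black-boxing, apart from the sign convention for currents.

\begin{corollary}
Two $RLC$ circuits have the same behavior if and only if their bond graphs are related by $\approx$.
\end{corollary}

\section{Bond graphs without transformers}
\label{sec:synthesis}

The bond graphs of \cite{C} use only the eight junctions. We now determine what these junctions can realize once elements are attached.

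\begin{definition}
Let $\Bond^\circ$ be the sub-prop of $\Bond$ generated by the eight junctions and by the elements $\eR(aw)$, $\eC(aw)$, $\eI(aw)$ for $a>0$. These are resistors, capacitors and inductors of arbitrary positive value.
\end{definition}

\subsection{Rational data}

A subspace of $\R^n$ is \define{rational} if it is spanned by rational vectors. We call data $(U,\pi,\rho,\kappa,\lambda)$ \define{rational} if $U$ has a basis in which $\pi$ is a rational matrix and $\ker\rho$, $\ker\kappa$, $\ker\lambda$ are rational subspaces. The maps $\rho,\kappa,\lambda$ themselves may be irrational.

\begin{lemma}
\label{lem:rational}
Every bond graph $n\to0$ in $\Bond^\circ$ has rational data. Conversely, a bond graph with rational data has the same behavior as one in $\Bond^\circ$. If $\rho,\kappa,\lambda$ have rank at most $m$, the latter needs at most $3m(m+1)/2$ elements.
\end{lemma}

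\begin{proof}
The eight junctions generate exactly the rational junction structures. Indeed, they are rational, and by the presentation of $\FinRel_\Q$ it is enough to build the rational scalars from them. Natural numbers come from duplication and addition, and reflecting these diagrams gives their inverses. The scalar $-1$ comes from composing the cap $\{(x,x)\}$ with the cup $\{(x,y):x+y=0\}$.

So a bond graph in $\Bond^\circ$ has data in which $\pi$ is rational and each row of $\rho,\kappa,\lambda$ is a positive multiple of a rational row. Such data are rational.

Conversely, take rational data. The form $|\rho u|^2$ is positive definite on $U/\ker\rho$, and this quotient has rational coordinates. The squares of rational linear forms generate a convex cone whose closure is the cone of positive semidefinite forms. A convex set in finite dimensions contains the interior of its closure, so our cone contains every positive definite form. Hence
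\[ |\rho u|^2=\sum_ja_j^2\,\ell_j(u)^2 \]
with $a_j>0$ and rational linear forms $\ell_j$. By Carath\'eodory's theorem, $m(m+1)/2$ terms suffice. Replace $\eR(\rho u)$ by the resistors $\eR(a_j\ell_j(u))$, and treat $\kappa$ and $\lambda$ in the same way. The result lies in $\Bond^\circ$ and has the same $\pi$ and $Q$. By \eqref{eq:behavior} it has the same behavior.
\end{proof}

Let $L$ be a passive relation on $n$ ports, and choose data for a bond graph realizing it. For real $s>0$ and $e\in\R^n$, define the \define{power}
\[ W_s(e)=\min\{|\rho u|^2+s|\kappa u|^2+s^{-1}|\lambda u|^2:\ \pi u=e\}, \]
with $W_s(e)=\infty$ if there is no such $u$.

This depends only on $L$. The minimizers are the real solutions $u$ of the equations in \eqref{eq:behavior} at this value of $s$, and for such a solution $W_s(e)=e\cdot f$. By the proof of Proposition \ref{prop:scattering}, the pairs $(e,f)$ that occur are exactly those with $e-f=S(s)(e+f)$. When $L$ has an admittance matrix $Y$, we simply have $W_s(e)=e^\tp Y(s)e$.

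\begin{definition}
The \define{six subspaces} of $L$ are
\[
\begin{aligned}
E&=\{e: W_1(e)<\infty\}, & E'&=\{e: W_1(e)=0\},\\
E_0&=\{e: W_s(e)=O(1)\text{ as }s\to0\}, & E_0'&=\{e: W_s(e)\to0\text{ as }s\to0\},\\
E_\infty&=\{e: W_s(e)=O(1)\text{ as }s\to\infty\},\qquad & E_\infty'&=\{e: W_s(e)\to0\text{ as }s\to\infty\}.
\end{aligned}
\]
\end{definition}

\begin{lemma}
\label{lem:six}
For any data realizing $L$,
\[
\begin{aligned}
E&=\pi(U), & E'&=\pi(\ker\rho\cap\ker\kappa\cap\ker\lambda),\\
E_0&=\pi(\ker\lambda), & E_0'&=\pi(\ker\lambda\cap\ker\rho),\\
E_\infty&=\pi(\ker\kappa),\qquad & E_\infty'&=\pi(\ker\kappa\cap\ker\rho).
\end{aligned}
\]
\end{lemma}

\begin{proof}
The first row is immediate. If $\pi u=e$ and $\lambda u=0$, then $W_s(e)\le|\rho u|^2+s|\kappa u|^2$. This is bounded as $s\to0$, and it tends to $0$ if also $\rho u=0$.

Conversely, let $u_s$ be minimizers. If $W_s(e)$ is bounded as $s\to0$, then $\lambda u_s\to0$. So $(e,0)$ lies in the image of $(\pi,\lambda)$, since that image is closed. If $W_s(e)\to0$, then also $\rho u_s\to0$, and the same argument applies to $(\pi,\lambda,\rho)$. The last row follows by exchanging $s$ with $1/s$ and $\kappa$ with $\lambda$.
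\end{proof}

\subsection{The synthesis theorem}

Rational data involve four subspaces of $U$, the kernels of $\pi,\rho,\kappa,\lambda$. Four subspaces can have continuous invariants, such as the cross-ratio of four lines in a plane, so a given realization usually has no rational basis. We get around this by replacing the resistors with the two cells of Example \ref{ex:cells}.

\begin{theorem}
\label{thm:synthesis}
A Lagrangian relation $L\maps n\to0$ is the behavior of a bond graph in $\Bond^\circ$ if and only if $L$ is passive and its six subspaces are rational. In that case $O((n+\delta)^2)$ elements suffice, where $\delta$ is the McMillan degree of its scattering matrix.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop:scattering} and Lemmas \ref{lem:rational} and \ref{lem:six}. Suppose they hold, and start with the realization of Lemma \ref{lem:exist}. It has $r=n+2\delta$ resistors.

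First replace every resistor by a lattice cell. This preserves the behavior. It adds a variable $x\in\R^r$, and the efforts on the three kinds of elements become
\[ x,\qquad\big(\kappa u,\ (\rho u+x)/\sqrt2\big),\qquad\big(\lambda u,\ (\rho u-x)/\sqrt2\big). \]
If the second and third of these vanish, so does the first. Renaming, we have data $(U,\pi,\rho,\kappa,\lambda)$ for $L$, still with $r$ resistors, such that
\[ \ker\kappa\cap\ker\lambda\subseteq\ker\rho . \]

Put
\[ U_0=\ker\lambda,\quad U_0'=U_0\cap\ker\rho,\qquad U_\infty=\ker\kappa,\quad U_\infty'=U_\infty\cap\ker\rho,\qquad U'=U_0\cap U_\infty . \]
Then
\[ U'\subseteq U_0'\subseteq U_0\qquad\text{and}\qquad U'\subseteq U_\infty'\subseteq U_\infty . \]
Call $u\in U$ \emph{good} if $\pi u\in\Q^n$. A subspace whose image under $\pi$ is rational is spanned by its good vectors: take its intersection with $\ker\pi$, together with lifts of a rational basis of its image. By Lemma \ref{lem:six} and our hypothesis, this applies to $U$ and to the five subspaces just defined.

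Choose a basis of $U'$ consisting of good vectors. Extend it by good vectors to a basis of $U_0'$, and then of $U_0$. Separately extend it by good vectors to a basis of $U_\infty'$, and then of $U_\infty$. Since $U_0\cap U_\infty=U'$, the union of these two bases is linearly independent. Extend it by good vectors to a basis $\mathcal B$ of $U$.

Now replace every resistor by a Boucherot cell. The behavior is again preserved, and the new data live on $\widetilde U=U\oplus\R^r\oplus\R^r$:
\[
\begin{aligned}
\tilde\pi(u,x,y)&=\pi u, & \tilde\rho(u,x,y)&=(x,y),\\
\tilde\kappa(u,x,y)&=(\kappa u,\ \rho u-y),\qquad & \tilde\lambda(u,x,y)&=(\lambda u,\ \rho u-x).
\end{aligned}
\]
The gain is that the two copies of $\R^r$ may be given unrelated bases. The vectors $\rho b$, for $b\in\mathcal B$ lying in $U_0$ but not in $U_0'$, are linearly independent, because $U_0'$ is the kernel of $\rho$ on $U_0$. Extend them to a basis of the first copy of $\R^r$. In the same way, use $U_\infty$ and $U_\infty'$ to choose a basis of the second copy. With $\mathcal B$, these give a basis of $\widetilde U$.

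In this basis $\tilde\pi$ is rational, and so is $\ker\tilde\rho=U\oplus0\oplus0$. The space $\ker\tilde\lambda$ is spanned by the second copy of $\R^r$ and the vectors $(b,\rho b,0)$ for $b\in\mathcal B\cap U_0$. Each such $\rho b$ is zero or a basis vector, so $\ker\tilde\lambda$ is rational. By symmetry, so is $\ker\tilde\kappa$.

Thus the new data are rational. The maps $\tilde\rho,\tilde\kappa,\tilde\lambda$ have rank at most $\delta+2r=2n+5\delta$. Lemma \ref{lem:rational} completes the proof.
\end{proof}

\begin{corollary}
\label{cor:bott}
A symmetric positive-real matrix $Y$ is the admittance of a bond graph without transformers in each of the following cases:
\begin{enumerate}
\item $Y$ is $1\times1$;
\item $Y(0)$ and $Y(\infty)$ are finite and invertible;
\item the entries of $Y$ lie in $\Q(s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first two cases each of the six subspaces is $0$ or $\R^n$.

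In the third, $E=\R^n$ and $E'=\ker Y(1)$. Near $s=0$ we have $Y=s^{-1}Y_{-1}+Y_0+O(s)$ with rational coefficient matrices. Then $E_0=\ker Y_{-1}$, and $E_0'$ is the radical of the positive semidefinite form $Y_0$ on $E_0$. Both are rational, and the same holds at $s=\infty$.
\end{proof}

\begin{example}
Let $u,v$ be a basis of $\R^2$ consisting of vectors with irrational slope. The lossless two-port
\[ Y=\frac{s}{s^2+1}\,uu^\tp+\frac{s}{s^2+2}\,vv^\tp \]
has $E'=0$, and its other five subspaces are $\R^2$. So it is realized in $\Bond^\circ$, although neither of its two terms is. On the other hand, $Y=1+s\,uu^\tp$ is not realized in $\Bond^\circ$, because $E_\infty=u^\perp$ is irrational.
\end{example}

A bond graph in $\Bond^\circ$ can be wired as a circuit in which every transformer has ratio $1:1$. Let each effort be the potential of a node relative to a common ground, so that $0$-junctions are nodes. Impose $e_3=e_1+e_2$ by a unit transformer with one winding from node $1$ to ground and the other from node $3$ to node $2$. One further unit transformer isolates each port.

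These unit transformers cannot be dropped in general, since junctions can double a real voltage and a network of resistors cannot. So Theorem \ref{thm:synthesis} does not settle the synthesis problem for circuits with no transformers at all. The derivations in Theorem \ref{thm:presentation} also pass through irrational transformers, and we leave open whether the image of $\Bond^\circ$ has a presentation by laws of bounded size.

Writing $\PassRel^\circ$ for the sub-prop of passive relations whose six subspaces are rational, we can summarize our results in one commutative diagram of props:
\[
\xymatrix{
\Circ_{RLC}\ar[r] & \Bond^\circ\ar@{->>}[rr]^-{\blacksquare}\ar@{^{(}->}[d] & & \PassRel^\circ\ar@{^{(}->}[d]\\
& \Bond\ar@{->>}[r] & \Bond/{\approx}\ar[r]^-{\cong} & \PassRel\ \ar@{^{(}->}[r] & \LagRel_k .
}
\]

\end{document}
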